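\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Short orbits of set-stabilizers]{On short orbits of set-stabilizers\\ in solvable permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabatini proved that a finite solvable permutation group always has a set-stabilizer with no orbit longer than $6$, and that $6$ cannot be lowered.
We give a self-contained proof by explicit constructions in affine spaces.
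It needs no computer, no bound on the order of a solvable group, and no classification of primitive groups.
The same argument proves Sabatini's theorem on $3$-colorings and Seress's theorem on $5$-colorings.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a solvable group of permutations of a finite set $\Omega$.
A classical problem is to destroy as much of $G$ as possible by coloring $\Omega$ with few colors.
Gluck \cite{Glu83} showed that two colors give a trivial stabilizer when $G$ is primitive of degree greater than $9$, and Seress \cite{Ser96} showed that five colors always do.
With two colors and arbitrary solvable $G$, Babai \cite{Bab22} proved that the orbits of the stabilizer can be kept bounded, and he asked for the best bound.
The answer is the first main theorem of Sabatini's paper \cite{Sab24}.

\begin{theorem}[Sabatini] \label{thSix}
For every finite solvable group $G \leqslant \Sym(\Omega)$ there is a set $\Delta \subseteq \Omega$ such that no orbit of $\Stab_G(\Delta)$ on $\Omega$ has more than $6$ points.
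This is false with $5$ in place of $6$.
\end{theorem}

The proof in \cite{Sab24} rests on a detailed knowledge of primitive solvable groups.
In degree at least $10$ it quotes a refinement of Gluck's theorem due to Moret\'o and Wolf \cite[Lem.~4.1]{MW04}.
Behind this lie the P\'alfy--Wolf bound \cite{Pal82,Wol82} on the order of such groups and an analysis of small solvable linear groups.
In smaller degree it uses GAP, both for a table of eighteen groups and for an enumeration of $3$-colorings.
The proof of sharpness also refers to the table.

We show that all of this can be avoided.
The only property of solvable groups that we use is that their minimal normal subgroups are elementary abelian.
The orbits of such a subgroup are affine spaces, and we color them in a way that works against the \emph{full} affine group, so we never have to know which solvable subgroup is acting.
For two colors the main tool is a simple operation: take the complement of a set, and add one point in a new dimension.
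Under a mild hypothesis this does not change the stabilizer, so a few small configurations take care of all dimensions.
A single induction then gives three results together.

\begin{theorem} \label{thColors}
Let $G \leqslant \Sym(\Omega)$ be finite and solvable, and let $(k,m)$ be one of
$$ (2,6), \qquad (3,2), \qquad (5,1). $$
Then $\Omega$ has a $k$-coloring whose stabilizer in $G$ has no orbit longer than $m$.
\end{theorem}

The first case is the upper bound in Theorem \ref{thSix}.
The second is due to Sabatini \cite[Sec.~2.4]{Sab24} and the third to Seress \cite[Th.~1.2]{Ser96}; both are proved here, not assumed.
The argument also covers many nonsolvable groups (Remark \ref{remAffine}).

Several ingredients come from earlier work.
Using inequivalent colorings of a block as colors for the set of blocks is a standard device, see for instance \cite{Glu83,Cha06b}.
Babai \cite[Sec.~12]{Bab22} applied it to this problem with five colorings of a block.
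Treating blocks of size $2$ and $3$ by means of $3$-colorings is Sabatini's idea, and the extremal group in Example \ref{exSharp} is also his.
Explicit colorings of vector spaces with trivial stabilizer in the general linear group were studied by Chan \cite{Cha06a} and by Klav\v{z}ar, Wong and Zhu \cite{KWZ06}, and Lemma \ref{lemFive} is in that spirit.
Our contribution is to replace the theory of primitive solvable groups with the constructions of Section \ref{secAffine}.
In Section \ref{secSolv} we deduce the two theorems.
No result from the papers cited above is used in the proofs.

\section{Breaking symmetry in affine spaces} \label{secAffine}

Let $G$ act on a finite set $\Omega$.
A \emph{$k$-coloring} is a function $c \colon \Omega \to \{1,\ldots,k\}$, not necessarily onto.
Its \emph{stabilizer} is $\{g \in G : c \circ g = c\}$, and the colorings $c \circ g$ with $g \in G$ are \emph{equivalent} to $c$.
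Equivalent colorings use each color the same number of times.
Subsets are identified with $2$-colorings.

\begin{definition}
The \emph{width} of a coloring is the length of the longest orbit of its stabilizer on $\Omega$.
\end{definition}

Throughout this section $p$ is a prime, $V = \F_p^d$ has basis $e_1,\ldots,e_d$ with $d \geq 1$, and the acting group is $\AGL(V)$.
Hyperplanes and spans are understood in the affine sense.

\begin{lemma} \label{lemSum}
Let $X \subseteq V$ have sum $\sigma$ and stabilizer $H$.
\begin{itemize}
\item[(i)] If $p$ does not divide $|X|$, then $H$ fixes the centroid $\sigma/|X|$.
\item[(ii)] If $p$ divides $|X|$, then $H$ commutes with the translation by $\sigma$.
\item[(iii)] If $d=1$ and $2 \leq |X| < p$, then $|H| \leq |X|$.
\end{itemize}
\end{lemma}
\begin{proof}
If $x \mapsto Lx+b$ permutes $X$, then $\sigma = L\sigma + |X|b$, which gives (i) and (ii).
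For (iii), move the centroid to $0$.
An element of $H$ is then a scalar, and is determined by the image of one nonzero point of $X$.
\end{proof}

\subsection{Five and three colors}

We encode a path on the basis vectors by the set
$$ E = \{ e_1+e_2, \ e_2+e_3, \ \ldots, \ e_{d-1}+e_d \} . $$
An affine map that fixes $0$ and preserves both $\{e_1,\ldots,e_d\}$ and $E$ induces an automorphism of the path.
So it is either the identity or the linear map that reverses the basis.

\begin{lemma} \label{lemFive}
There are five inequivalent $5$-colorings of $V$ of width $1$.
\end{lemma}
\begin{proof}
The coloring whose classes are $\{0\}$, $\{e_1\}$, $\{e_2,\ldots,e_d\}$, $E$ and the rest has trivial stabilizer.
Shift its colors cyclically.
If two of the five shifts were equivalent, all five classes would have the same size, since $5$ is prime.
This would force both $d=2$ and $|V|=5$.
\end{proof}

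\begin{lemma} \label{lemThree}
There are six inequivalent $3$-colorings of $V$ of width at most $2$.
\end{lemma}
\begin{proof}
If $|V| \leq 4$, use each color at most twice.
For $|V|=2,3,4$ there are respectively $6,7,6$ choices for the triple of class sizes.

If $|V|=8$, let the first class of $c$ be $\{0,e_1\}$, and let the second be either $\{e_2,e_3\}$ or $\{e_2,e_1+e_2,e_3\}$.
By Lemma \ref{lemSum}(ii) the stabilizer preserves the function $x \mapsto (c(x),c(x+e_1))$, which takes each value at most twice.
The class sizes are $(2,2,4)$ or $(2,3,3)$, so permuting the colors gives six inequivalent colorings.

In all other cases $p^d > 3d+1$, and $d \geq 4$ if $p=2$.
Take as classes $R=\{0,e_1,\ldots,e_d\}$, $E$ and the rest.
Their sizes $d+1$, $d-1$ and $p^d-2d$ are distinct, so the six permutations of the colors give inequivalent colorings.
We claim that the stabilizer $H$ has order at most $2$.
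This is clear for $d=1$, so let $d \geq 2$.
The group $H$ permutes the affine basis $R$, and so it acts by permuting barycentric coordinates.
The point $e_i+e_{i+1}$ has coordinate $1$ at $e_i$ and at $e_{i+1}$, coordinate $-1$ at the origin, and no other nonzero coordinate.
Hence the origin is the only element of $R$ at which every point of $E$ has coordinate $-1$ (for $p=2$, compare $e_1+e_2$ with $e_3+e_4$).
So $H$ fixes $0$, and at most reverses the path.
\end{proof}

\subsection{Two colors}

The following conditions are designed to pass from one dimension to the next.

\begin{definition}
A set $S \subseteq V$ with stabilizer $H$ is a \emph{seed} if $S$ spans $V$, $|S| < |V|/2$, and neither $H$ nor the group of its linear parts has an orbit longer than $6$ on $V$.
\end{definition}

The last condition holds if $|H| \leq 6$.
It also holds if $S$ has width at most $6$ and $H$ fixes a point, for then $H$ is conjugate to the group of its linear parts by a translation.

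\begin{lemma} \label{lemCone}
Let $d \geq 2$. If $S$ is a seed in $V$, then
$$ S^+ = \big( (V \setminus S) \times \{1\} \big) \cup \{(0,0)\} $$
is a seed in $V \times \F_p$. Inequivalent seeds $S,T$ give inequivalent seeds $S^+,T^+$.
\end{lemma}
\begin{proof}
First, $V \setminus S$ spans $V$ even after the removal of any one point.
Otherwise $V \setminus S \subseteq U \cup \{x\}$ for a hyperplane $U$ and a point $x$, and $|V|/2 < |V \setminus S| \leq |V|/p+1$.
For odd $p$ this contradicts $|V| \geq 9$.
For $p=2$ it gives $V \setminus S = U \cup \{x\}$, so that $S$ lies in the hyperplane $V \setminus U$, again a contradiction.

It follows that $S^+$ spans $V \times \F_p$, and that $(0,0)$ is the only point whose removal from $S^+$ leaves a set that does not span.
Therefore, for seeds $S$ and $T$, an affine bijection taking $S^+$ to $T^+$ fixes $(0,0)$ and preserves $V \times \{1\}$.
So it has the form
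$$ (x,t) \mapsto (Lx+tb, \, t), $$
where $x \mapsto Lx+b$ takes $S$ to $T$. This proves the last assertion.

Now let $T=S$, and let $H$ be the stabilizer of $S$.
The stabilizer of $S^+$ acts on the layer $V \times \{0\}$ as the linear parts of $H$ do.
On each other layer it acts as $H$ does, because $(tx,t) \mapsto (t(Lx+b),t)$.
Thus it has a fixed point and no orbit longer than $6$.
Finally, $|S^+| = |V|-|S|+1 < |V| \leq |V \times \F_p|/2$.
\end{proof}

\begin{lemma} \label{lemSeeds}
There are three inequivalent seeds in $V$ if $p$ is odd and $d \geq 2$, or if $p=2$ and $d \geq 5$.
There is a seed of size $7$ in $\F_2^4$.
\end{lemma}
\begin{proof}
Let $p$ be odd. By Lemma \ref{lemCone} we may assume $d=2$.
For $j=2,3,4$, take $j$ points on a line and one point off it.
For $j=2$ the stabilizer is $\Sym(3)$.
For $j=3,4$ it fixes the last point and acts faithfully on the line, so its order is at most $3!$ if $j=3$, and at most $4$ if $j=4$, by Lemma \ref{lemSum}(iii).
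When $p=3$ the choice $j=4$ is unavailable, and we take the square $\{0,1\}^2$ instead.
It has a centroid, its complement has five points, and no three of its points are collinear, so it is a third seed.

Let $p=2$.
To a graph on the vertices $e_1,\ldots,e_d$ attach the set $S$ consisting of the vertices, the sums $e_i+e_j$ of adjacent vertices (which we call edges), and the extra points listed below.
$$
\begin{array}{l|c|l|c}
\text{graph} & d & \text{extra points} & |S| \\ \hline
\text{star with center } e_1 & 4 & \text{none} & 7 \\
\text{pentagon} & 5 & e_1+e_2+e_3+e_4+e_5 & 11 \\
K_{2,3} \text{ with parts } \{e_1,e_2\}, \{e_3,e_4,e_5\} & 5 & 0, \ \ e_3+e_4+e_5 & 13
\end{array}
$$
Each $S$ has odd size less than $|V|/2$, and sum $0$.
So its centroid is $0$, it spans $V$, and its stabilizer $H$ is linear.
It remains to bound the width.

The group $H$ permutes the triples of nonzero elements of $S$ with sum $0$.
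These are just the triples $\{e_i,e_j,e_i+e_j\}$ given by the edges.
Indeed, the graphs have no triangles, so a triple consists of an edge and two vectors of odd weight, and no extra point is the sum of a vertex and an edge.
For the star, $e_1$ is the only element lying in several triples.
So $H$ fixes $e_1$ and permutes the images of $e_2,e_3,e_4$, which form a basis of $V/\langle e_1 \rangle$.
Its orbits have length at most $3$ on this quotient, hence at most $6$ on $V$.
For the other two graphs, the elements lying in several triples are exactly the vertices.
So $H$ acts on $V$ as a group of graph automorphisms acts on sets of vertices.
These orbits have length at most $5$ for the pentagon (up to complements, consider sets of at most two vertices), and at most $2 \cdot 3$ for $K_{2,3}$.

By Lemma \ref{lemCone} the star gives a seed of size $10$ in $\F_2^5$.
So $\F_2^5$ has seeds of sizes $10$, $11$ and $13$, and the same lemma deals with $d>5$.
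\end{proof}

\begin{lemma} \label{lemTwo}
If $|V| \geq 4$, there are five inequivalent subsets of $V$ of width at most $6$.
\end{lemma}
\begin{proof}
Three inequivalent seeds and their complements give six such subsets.
By Lemma \ref{lemSeeds}, this leaves $d=1$ and $|V| = 4,8,16$.
If $|V| \leq 5$, take sets of sizes $0,\ldots,4$.
If $|V|$ is $7$, $8$ or a larger prime, take sets of sizes $2,\ldots,6$.
For $|V| \leq 8$ their complements also have at most $6$ points, and for larger primes Lemma \ref{lemSum}(iii) applies.

Let $|V|=16$. The seed of size $7$ and its complement give two subsets; we add three more, of sizes $6$, $8$ and $10$.
Let $W = \langle e_1,e_2,e_3 \rangle$, and let $X$ contain one point from each of the four cosets of $\langle e_1 \rangle$ in $W$.
For $j \in \{1,2,3\}$, let $Y$ be a union of $j$ cosets of $\langle e_1 \rangle$ outside $W$.
The sum of $\Delta = X \cup Y$ is $0$ or $e_1$, and by changing one point of $X$ if necessary we make it $e_1$.
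By Lemma \ref{lemSum}(ii), the stabilizer of $\Delta$ preserves each of $X = \{x \in \Delta : x+e_1 \notin \Delta\}$, $X+e_1$, $Y$ and the rest.
These sets have sizes $4$, $4$, $2j$ and $8-2j$, all at most $6$.
\end{proof}

\section{Solvable groups} \label{secSolv}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thColors}]
We prove the three cases together, by induction on $|\Omega|$.
The orbits of $G$ can be colored separately, so let $G$ be transitive and $|\Omega|>1$.
A minimal normal subgroup $N$ of $G$ is an elementary abelian $p$-group, and its orbits form a system of blocks $\mathcal{B}$ with $1 \leq |\mathcal{B}| < |\Omega|$.
Fix $V \in \mathcal{B}$.
The group induced by $N$ on $V$ is abelian and transitive, hence regular.
So we can identify $V$ with some $\F_p^d$, $d \geq 1$, in such a way that $N$ induces the translations.
As $\Stab_G(V)$ normalizes $N$, it acts on $V$ by affine maps.

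With respect to $\AGL(V)$, there are inequivalent $k$-colorings $c_1,\ldots,c_r$ of $V$ of width at most $w$, where
$$ (r,w) = \begin{cases} (3,3) & \text{if } k=2 \text{ and } |V| \leq 3, \\ (5,m) & \text{otherwise.} \end{cases} $$
In the first case take subsets of sizes $0,1,2$, and in the second use Lemma \ref{lemFive}, \ref{lemThree} or \ref{lemTwo}.
By induction, applied to the group induced by $G$ on $\mathcal{B}$ and to the pair $(3,2)$ or $(5,1)$ respectively, $\mathcal{B}$ has an $r$-coloring $f$ of width at most $m/w$.
For each $B \in \mathcal{B}$ choose $t_B \in G$ taking $B$ to $V$, and define
$$ c(x) = c_{f(B)}(t_B x) \qquad \text{for } x \in B . $$

Suppose that $g \in G$ stabilizes $c$ and takes $B$ to $B'$.
Then $h = t_{B'} \, g \, t_B^{-1}$ acts affinely on $V$, and $c_{f(B')} \circ h = c_{f(B)}$.
Hence $f(B')=f(B)$.
So $g$ stabilizes $f$, and an orbit of $\Stab_G(c)$ meets at most $m/w$ blocks.
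If $B'=B$, then $h$ stabilizes $c_{f(B)}$, so such an orbit has at most $w$ points in each block.
Its length is therefore at most $m$.
\end{proof}

\begin{remark} \label{remAffine}
Solvability served only to provide blocks on which the block stabilizer acts affinely.
So the same induction proves Theorem \ref{thColors} for every iterated imprimitive wreath product of groups $\AGL_d(p)$, with varying $d$ and $p$, and hence for all subgroups of these.
\end{remark}

\subsection{The constant cannot be lowered}

We complete the proof of Theorem \ref{thSix} by checking by hand the example of \cite[Sec.~2.3]{Sab24}.
The role of the elements of order $3$ in $\mathrm{A\Gamma L}_1(8)$ was noted by Gluck \cite{Glu25}, who makes a similar count for sets of size $3$.

\begin{example} \label{exSharp}
Let $A = \mathrm{A\Gamma L}_1(8)$, a solvable $2$-transitive group of order $168$ on $\F_8$.
We claim that the subsets of width at most $5$ lie in at most four $A$-orbits, and that each of them is stabilized by an element of order $3$.

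A set of size $0$, $1$, $7$ or $8$ has width at least $7$.
A set of size $2$ or $6$ is equivalent to $\{0,1\}$ or to its complement.
On this complement, $x \mapsto x+1$ has only $2$-cycles and $x \mapsto x^2$ has only $3$-cycles, so the width is $6$.
For sizes $3$, $4$ and $5$, consider the subgroup $K=\AGL_1(8)$ of order $56$, whose elements are translations or $7$-cycles.
A set of one of these sizes has trivial stabilizer in $K$, unless it is one of the $14$ affine planes over $\F_2$, whose stabilizers have order $4$.
So $K$ is transitive on each of the following $A$-invariant families: the $56$ sets of size $3$, the $56$ sets of size $5$, the $14$ planes, and the other $56$ sets of size $4$.
These four orbit lengths are prime to $3$, and the claim follows.

Now let $G = (A \wr \Sym(4)) \wr \Sym(2)$ act on eight copies of $\F_8$, arranged in two halves of four copies each.
Suppose that $\Delta$ has width at most $5$, and let $H = \Stab_G(\Delta)$.
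Then $H$ contains the stabilizer in $A$ of the trace of $\Delta$ on each copy, so the claim applies to all eight traces.
In particular each copy contains three points of one $H$-orbit.
Thus $H$ cannot move any copy, or that orbit would have at least $6$ points.
Two copies in the same half with equivalent traces would be interchanged by an element of $H$.
So each half has exactly one trace from each of the four $A$-orbits.
But then an element of $H$ interchanges the two halves, a contradiction.
\end{example}

\end{document}
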